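\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}

\title[Permanence of four competing species]{Permanence of four competing species: a classification via the carrying simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize permanence for four competing species. The setting is that of Kolmogorov maps with a carrying simplex and linearly determined fixed points. It includes Leslie--Gower, Atkinson--Allen and Ricker models, and the time-one maps of competitive Lotka--Volterra systems. Assume explicit nondegeneracy conditions, and that every ergodic measure on the boundary can be invaded. Then the system is permanent if and only if no heteroclinic cycle from a short list is expanding. Each listed cycle has three or four fixed points, and expansion is decided by inequalities in the invasion rates. For Lotka--Volterra systems this gives a necessary and sufficient condition on an open dense set of parameters of full measure. The condition is algebraic except for the position of separatrices in three-species subsystems of class $26$. This exception cannot be removed. In contrast with the case of three species, permanence of four species depends on the intrinsic growth rates, and the set of permanent parameters is not semialgebraic.
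\end{abstract}

\maketitle

\section{Introduction}

A community is permanent if its species, once present, eventually stay above a positive level that does not depend on the initial densities. Since the notion was introduced in \cite{SSW}, a central problem has been to decide it from the parameters of a model. The standard models of competition are the Lotka--Volterra system
\begin{equation}\label{LV}
\dot x_i=r_ix_i\bigl(1-(Ux)_i\bigr),\qquad i=1,\dots,n,
\end{equation}
and the maps
\begin{equation}\label{maps}
T_i(x)=x_if_i\bigl(r_i(Ux)_i,r_i\bigr),\qquad i=1,\dots,n.
\end{equation}
Here $r_i>0$, the matrix $U=(\mu_{ij})$ has positive entries, and each $f_i$ is a positive $C^1$ function with $\partial_zf_i(z,r)<0$ and $f_i(r,r)=1$. The long-term dynamics of \eqref{LV} takes place on an invariant hypersurface, the carrying simplex \cite{Hi}. The same is true of \eqref{maps} when $\partial_z(zf_i)>0$, as in the Leslie--Gower and Atkinson--Allen models, and of the Ricker model $f_i=e^{r-z}$ when $r_i<\mu_{ii}/\sum_j\mu_{ij}$; see \cite{JN,GJNY}.

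For three species the problem is solved \cite{HL,HS,HHJ}. Zeeman \cite{Ze} divided the systems \eqref{LV} into $33$ classes. Gyllenberg, Jiang, Niu and Yan \cite{GJNY} showed that the same classes serve for \eqref{maps}, and that the permanent maps are those of classes $29$, $31$, $33$ and those of class $27$ whose heteroclinic cycle repels. For \eqref{LV} the resulting criterion consists of polynomial inequalities in $U$ and does not involve $r$.

For four or more species, the known general tests go in one direction. Jansen's linear inequalities \cite{Ja} are sufficient, as are the conditions of Schreiber \cite{Sc} and Garay and Hofbauer \cite{GH} on Morse decompositions. Hofbauer and Schreiber \cite{HSc} obtained a characterization when the invasion graph has no cycle; see \cite{BKLM} for recent conditions that ensure this. When cycles occur, there are stability criteria for a given cycle or network \cite{Ho,Br,ADP} and results on special four-species food webs \cite{Ki}. To our knowledge, no necessary and sufficient condition has been available for four competitors, even for generic systems \eqref{LV}.

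In this article we give such a condition. We show that, apart from a boundary community that cannot be invaded, every obstruction to permanence of a nondegenerate system is a heteroclinic cycle with three or four fixed points. The cycle belongs to one of eight types or is the time reversal of one of them, and Table~\ref{tab} gives the inequalities under which it destroys permanence (Theorem~\ref{main}). The theorem uses only the topology of the carrying simplex, so it treats maps and flows together. For \eqref{LV} its nondegeneracy conditions hold on an open dense set of full measure, which settles the generic four-species problem (Theorem~\ref{thmLV}). For maps, one case remains excluded: a three-species subsystem of class $26$ whose separatrices are not resolved in the sense of Definition~\ref{resolved}.

Class $26$ is also the source of a new phenomenon. We give a competition matrix for which \eqref{LV} is permanent for some growth rates and impermanent for others. Hence no condition on $U$ alone, such as those of \cite{Ja,HSc}, characterizes permanence. Moreover, the permanent parameters do not form a semialgebraic set (Theorem~\ref{transc}). A classification by polynomial inequalities is therefore possible for three species and impossible for four.

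The proofs study the rescaled logarithms of the densities. Their piecewise linear behavior near heteroclinic networks is known from \cite{Ho,GaH,ADP}. Deducing stability from scaling limits is a method of queueing theory \cite{Ma,Dai}, and Ignatyuk and Malyshev \cite{IM} used a two-dimensional flow to classify random walks in $\mathbb Z_+^4$. What we add is an analysis of the moments when three species are present together. It shows that every recurrent limit is deterministic in forward or in backward time. The carrying simplex allows time to be reversed, and so reduces the second case to the first.

Section~\ref{prelim} collects the facts on two- and three-species subsystems. Section~\ref{criteria} states and proves the criterion. Section~\ref{appl} applies it to \eqref{LV} and \eqref{maps}, and Section~\ref{disc} discusses the results. Table~\ref{tab} is in the Appendix.

\section{Notation and preliminaries}\label{prelim}

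Let $N=\{1,2,3,4\}$ and $|y|=\sum_i|y_i|$. We consider maps $T_i(x)=x_ie^{g_i(x)}$ of $\R^4_+$ with $g$ continuous. We call $T$ \emph{permanent} if there is $\delta>0$ such that every positive orbit eventually lies in $[\delta,1/\delta]^4$. Throughout we assume the following.

\begin{itemize}
\item[(H1)] $T$ has a carrying simplex. That is, there is a compact set $\Sigma\subset\R^4_+\setminus\{0\}$ which attracts every nonzero orbit, is mapped homeomorphically onto itself by $T$, and is homeomorphic to the standard simplex by radial projection.
\item[(H2)] There is a positive matrix $U$ with the following properties. A point $e$ with one or two positive coordinates is fixed if and only if $(Ue)_i=1$ for $i\in\supp e$, and then $g_j(e)$ has the sign of $1-(Ue)_j$ for all $j$. If there is a fixed point with support $I$, $|I|=3$, then the equations $(Ux)_i=1$, $i\in I$, have a solution with support $I$.
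\end{itemize}
The maps \eqref{maps} satisfy (H2). So does the time-one map of \eqref{LV}, because the mean of a periodic orbit is an equilibrium.

Write $\Sigma_I=\{x\in\Sigma:x_i=0\text{ for }i\notin I\}$. This invariant set is an \emph{edge} if $|I|=2$ and a \emph{face} if $|I|=3$. For a face, $l$ always denotes the species not in $I$. A \emph{state} is a fixed point with one or two species: a \emph{vertex} $q_i$, or a point $v_{ij}$ with support $\{i,j\}$. Its vector of invasion rates is $c(e)=g(e)$, and $j$ \emph{invades} $e$ if $c_j(e)>0$. Note that $c_i(e)=0$ for $i\in\supp e$. We assume:

\begin{itemize}
\item[(N1)] $c_j(e)\ne0$ for every state $e$ and every $j\notin\supp e$.
\end{itemize}
An edge is an arc with at most one interior fixed point, so there are three cases. Arrows denote connecting orbits.
\begin{itemize}
\item If $j$ invades $q_i$ and $i$ does not invade $q_j$, then $q_i\to q_j$.
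\item If each species invades the other, then $q_i\to v_{ij}\leftarrow q_j$, and we call $v_{ij}$ \emph{stable}.
\item If neither does, then $q_i\leftarrow v_{ij}\to q_j$, and we call $v_{ij}$ \emph{unstable}.
\end{itemize}
Write $v_{ij}=\alpha q_i+\beta q_j$. The equation $\alpha+\beta\mu_{ij}/\mu_{jj}=1$ shows that $\alpha+\beta>1$ in the stable case and $\alpha+\beta<1$ in the unstable case. By (H2) it follows that
\begin{equation}\label{linear}
\text{a species that invades a stable $v_{ij}$ invades $q_i$ or $q_j$.}
\end{equation}
It also follows that a species which fails to invade an unstable $v_{ij}$ fails to invade $q_i$ or $q_j$.

On $\Sigma$ the inverse $T^{-1}$ has the same form as $T$, with $-g\circ T^{-1}$ in place of $g$. Its invasion rates are $-c(e)$, and stable and unstable states are exchanged. In particular \eqref{linear} holds for $T^{-1}$. We refer to this symmetry as \emph{time reversal}.

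Relative to a face $I$ containing it, a state is
\begin{itemize}
\item a \emph{sink} if it is a vertex or stable, and no species of $I$ invades it;
\item a \emph{source} if it is a vertex or unstable, and all absent species of $I$ invade it;
\item a \emph{u-saddle} if it is stable, and the third species invades it;
\item an \emph{s-saddle} if it is unstable, and the third species does not invade it;
\item a \emph{vertex saddle} otherwise.
\end{itemize}

Let $W^u_I(e)$ and $W^s_I(e)$ be the sets of points of $\Sigma_I$ that converge to $e$ in backward and in forward time. Take a small compact neighborhood $V$ of $e$ in $\Sigma_I$ on which each $g_k$, $k\in I\setminus\supp e$, has the sign of $c_k(e)$. Along a backward orbit in $V$, the coordinates with $c_k(e)<0$ must vanish and those with $c_k(e)>0$ tend to zero. Hence
\begin{equation}\label{isol}
T^{-n}z\in V\text{ for all }n\ge1\quad\Longrightarrow\quad z\in W^u_I(e).
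\end{equation}
It follows that states are isolated invariant sets and that sinks are attractors of $T|_{\Sigma_I}$. For a vertex saddle, $W^u_I$ lies in an edge. For a u-saddle, $W^u_I(e)\setminus\{e\}$ lies in the open face.

We use three standard facts on $\varepsilon$-chains, that is, sequences with $|x^{n+1}-Tx^n|\le\varepsilon$; see \cite{Co,HSZ}.
\begin{itemize}
\item[(C1)] Let $K$ be a compact subset of the basin of an attractor $A$, and $V$ a neighborhood of $A$. There are $\varepsilon,n_0$ such that every $\varepsilon$-chain starting in $K$ lies in $V$ from step $n_0$ on.
\item[(C2)] Limit sets and chain classes are internally chain transitive. Such a set is contained in every attractor whose basin it meets.
\item[(C3)] If an internally chain transitive set properly contains an isolated invariant point $e$, then it meets both $W^u(e)\setminus\{e\}$ and $W^s(e)\setminus\{e\}$.
\end{itemize}

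\begin{definition}\label{resolved}
A u-saddle $e$ of the face $I$ is \emph{resolved} if $W^u_I(e)\setminus\{e\}$ lies either in the basin of a sink $b$ of that face, or in the basin of an attractor contained in the open face. In the first case we write $e\to b$. An s-saddle $e$ is \emph{resolved} if it is a resolved u-saddle of $T^{-1}$. We write $a\to e$ if it is joined in this way to a source $a$.
\end{definition}

\begin{itemize}
\item[(N2)] All u-saddles and s-saddles are resolved.
\end{itemize}

By (N1), every face belongs to one of the $33$ classes of \cite[Table~1]{GJNY}. These classes depend only on $U$. Class $27$ is the one in which the edges form a cycle $q_i\to q_j\to q_k\to q_i$.

\begin{lemma}\label{faces}
The saddles of a face not in class $26$ are resolved. A face with a u-saddle has at most one sink, and a face with an s-saddle has at most one source.
\end{lemma}

\begin{proof}
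The sign conditions in \cite[Table~1]{GJNY} show that u-saddles occur only in classes $7$--$12$, $26$, $29$, $31$, $33$, and s-saddles only in classes $13$--$18$, $26$, $28$, $30$, $32$. They also give the last sentence of the lemma.

In classes $7$--$12$ there is one sink and no s-saddle, and by (H2) there is no fixed point in the open face. The map preserves the orientation of the open face, so by Brouwer's theorem \cite{Fr} all its points are wandering. Thus each $\omega$-limit set is an internally chain transitive subset of the boundary circle. The edges do not form a cycle, so this set is a single state. An interior orbit cannot converge to a state that is invaded within the face. It therefore converges to the sink.

In classes $29$, $31$, $33$, labeled as in the table, choose $\nu_2=1$, then $\nu_1>0$ small, then $\nu_3>0$ much smaller. This gives $\sum_i\nu_ic_i(e)>0$ at every state of the face. By the average Liapunov function theorem \cite{HM} (see \cite[Sections 2 and 3]{GJNY}), the open face is the basin of an attractor contained in it.

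For s-saddles apply the same arguments to $T^{-1}$. Classes $13$--$18$ have one source, no u-saddle and no interior fixed point. Classes $28$, $30$, $32$ have the signs opposite to those of $29$, $31$, $33$.
\end{proof}

\begin{lemma}\label{noreturn}
Assume {\rm(N2)}, and let $e$ be a state of a face $I$ not in class $27$. For each neighborhood $V$ of $e$ there are an open neighborhood $V'$ of $e$ and $\varepsilon>0$ such that every $\varepsilon$-chain in $\Sigma_I$ with both ends in $V'$ lies in $V$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, the chain class of $e$ in $\Sigma_I$ is larger than $\{e\}$. By (C3), $e$ is then neither a sink nor a source. By (C2), (C3) and (N2), it is not a u-saddle or an s-saddle. So every state with a nontrivial class is a vertex saddle. By (C3) its class contains the endpoint of the connection leaving it, which must again be a vertex saddle. Continuing, we obtain a cycle of three edges, and the face is in class $27$.
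\end{proof}

\section{Permanence criteria}\label{criteria}

\subsection{Circuits and the main theorem}

A \emph{link} $e\to e'$ is a connection in an edge or one of the connections of Definition~\ref{resolved}. A \emph{circuit} is a cyclic sequence of links $e_1\to\dots\to e_m\to e_{m+1}=e_1$.

\begin{definition}
A \emph{closed path} along a circuit consists of vectors $Y^0,\dots,Y^m\in\R^4_+$ and numbers $t_1,\dots,t_m,\lambda>0$ such that
\begin{equation}\label{closed}
Y^k=Y^{k-1}-t_kc(e_k)\quad(1\le k\le m),\qquad Y^m=\lambda Y^0,
\end{equation}
and the zero coordinates of $Y^k$ are exactly those in $\supp e_k\cup\supp e_{k+1}$. We call $\lambda$ the \emph{multiplier}. The circuit is \emph{expanding} if it has a closed path with $\lambda>1$.
\end{definition}

Here $Y_i$ stands for $-\ln x_i$, and $t_k$ for the time spent near $e_k$. Consider the following types of circuit, up to a permutation of the species, with all $v_{ij}$ stable:
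\[
\begin{array}{llll}
1:&(q_1,q_2,q_3), & 5:&(v_{12},q_3,v_{34},v_{14}),\\
2:&(q_1,q_2,q_3,q_4), & 6:&(v_{12},q_3,v_{34},q_1),\\
3:&(v_{14},v_{24},v_{34}), & 7:&(v_{12},q_3,q_4,v_{14}),\\
4:&(v_{12},v_{23},v_{34},v_{14}),\qquad & 8:&(v_{12},q_3,q_4,q_1).
\end{array}
\]
Types $3^*$--$8^*$ are the sequences $3$--$8$ read backward, with all $v_{ij}$ unstable. A circuit of any of these types is called \emph{listed}. Table~\ref{tab} solves \eqref{closed} for each of them.

In types $1$ and $2$, choose each $t_k$ so that the coordinate of the entering species becomes zero. Then $Y^0\mapsto Y^m$ is a linear map $M$ of the two coordinates that need not vanish, and $\det M>0$. In type $1$ its eigenvalues are $1$ and
\[
\sigma=-\frac{c_3(q_1)c_1(q_2)c_2(q_3)}{c_2(q_1)c_3(q_2)c_1(q_3)},
\]
and a closed path has multiplier $\sigma$.

A nonzero vector of $\R^4_+$ that vanishes on a triple $I$ is said to lie at the \emph{corner} of the face $I$. A \emph{bridge} is a sequence of distinct vertices $q_{i_1}\to\dots\to q_{i_m}$, together with vectors $Y^k=Y^{k-1}-t_kc(q_{i_k})$ in $\R^4_+$, $t_k>0$, with two properties. For $0<k<m$ the zero set of $Y^k$ is $\{i_k,i_{k+1}\}$, and both $Y^0$ and $Y^m$ lie at corners. A bridge requires two invaders of $q_{i_m}$ to arrive at exactly the same time. Our last nondegeneracy condition excludes this and a few other equalities.

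\begin{itemize}
\item[(N3)] There is no bridge. No listed circuit has a closed path with multiplier $1$. For each circuit of type $1$ or $2$, the eigenvalues of $M$ are distinct.
\end{itemize}
Conditions (N1)--(N3) are invariant under time reversal. Finally, the classical invasion condition \cite{Sc,GH} reads:
\begin{itemize}
\item[(I)] For every ergodic measure $\mu$ of $T$ on $\partial\Sigma$ there is $i$ with $\int g_i\,d\mu>0$.
\end{itemize}

\begin{theorem}\label{main}
Let $T$ satisfy {\rm(H1)}, {\rm(H2)} and {\rm(N1)--(N3)}.
\begin{itemize}
\item[(i)] If some listed circuit is expanding, then some positive orbit converges to $\partial\Sigma$. In particular, $T$ is impermanent.
\item[(ii)] If no listed circuit is expanding and {\rm(I)} holds, then $T$ is permanent.
\end{itemize}
\end{theorem}

The hypotheses of the theorem, other than (I), are in force for the rest of this section.

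\subsection{Limit paths}

An \emph{$\varepsilon$-orbit} is a sequence $(x^n,y^n)\in\Sigma\times\R^4$ with
\[
|x^{n+1}-Tx^n|\le\varepsilon,\qquad|y^{n+1}-y^n+g(x^n)|\le\varepsilon,\qquad|x_i^n-e^{-y_i^n}|\le\varepsilon .
\]
A positive orbit $\xi^n$ of $T$ that stays close enough to $\Sigma$ gives an $\varepsilon$-orbit: take $y^n=-\ln\xi^n$, and let $x^n$ be a nearest point of $\Sigma$.

A \emph{limit path} is a locally uniform limit
\[
Y(t)=\lim_{m\to\infty}y_m^{\lfloor L_mt\rfloor}/L_m
\]
on an interval, where $(x_m^n,y_m^n)$ are $\varepsilon_m$-orbits, $\varepsilon_m\to0$ and $L_m\to\infty$. The increments of $y_m$ are bounded. So limits exist along subsequences whenever $y_m^0/L_m$ is bounded, and they are Lipschitz. They satisfy $Y\ge0$ and $\min_iY_i=0$. The function $Y(-t)$ is a limit path of $T^{-1}$. We only consider intervals on which $Y\neq0$.

If $Y_k>0$ for all $k\notin J$ on a compact interval, then the corresponding $x_m^n$ converge uniformly to $\Sigma_J$. After moving them by $o(1)$ we may regard them as $o(1)$-chains in $\Sigma_J$. We say that $Y$ is \emph{in the state $e$} on an open interval if $x_m^{\lfloor L_mt\rfloor}\to e$ locally uniformly there. In that case
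\[
Y'=-c(e),\qquad Y_i=0\ \text{ for }i\in\supp e .
\]
By (N1) the state is determined by $Y$. We may therefore pass freely to subsequences when identifying it.

\begin{lemma}\label{rules}
Let $Z$ be the zero set of $Y(t)$. If $Z=\{i\}$, then $Y$ is in the state $q_i$ near $t$. If $Z=\{i,j\}$, then $Y$ is in a state $e^-$ just before $t$ and in a state $e^+$ just after $t$, and:
\begin{itemize}
\item if $q_i\to q_j$, then $(e^-,e^+)=(q_i,q_j)$;
\item if $v_{ij}$ is stable, then $e^+=v_{ij}$ and $e^-\in\{q_i,q_j,v_{ij}\}$;
\item if $v_{ij}$ is unstable, then $e^-=v_{ij}$ and $e^+\in\{q_i,q_j,v_{ij}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first case is clear. In the second, near $t$ we have $o(1)$-chains in the edge. Every point of the edge other than its repelling fixed points is in the basin of an attracting one. Let $\delta_m\to0$ slowly. By (C1), $o(L_m)$ steps after the chain is first at distance $\delta_m$ from the repelling points, it is within $\delta_m$ of an attracting point, and it remains there. So near $t$ the path is in a repelling state of the edge up to some time and in an attracting state afterwards; one of the two periods may be empty.

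The path cannot be in a vertex state on both sides of $t$, since the other coordinate in $Z$ would then change sign. This leaves the stated possibilities. At an endpoint of the interval the same argument gives the one-sided statement.
\end{proof}

Thus a vertex state or a stable state lasts until the coordinate of one of its invaders reaches zero. A stable state can end only at a corner, and an unstable state can be entered only from a corner.

\begin{lemma}\label{passage}
Suppose that $Y$ reaches the corner of the face $I$ at time $t_0$, and that just before $t_0$ its state is a u-saddle $e$ of this face. If $e\to b$ for a sink $b$, then $Y$ is in the state $b$ just after $t_0$. Otherwise $Y$ stays at the corner as long as $Y_l>0$.
\end{lemma}

\begin{proof}
While $Y_l>0$ we have $o(1)$-chains in $\Sigma_I$. Let $V$ be as in \eqref{isol}, and let $k\in I$ be the invader of $e$. The chains are close to $e$ just before $t_0$. They leave $V$ at rescaled time $t_0+o(1)$, since otherwise $Y_k$ would become negative. Along a subsequence, their first points outside $V$ converge to some $z\ne e$ with $T^{-n}z\in V$ for all $n\geq1$. By \eqref{isol} and (N2), $z$ lies in the basin of $b$, or of an attractor in the open face. Now apply (C1).
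\end{proof}

\begin{lemma}\label{rest}
If {\rm(I)} holds, a limit path cannot stay at a corner for all large $t$.
\end{lemma}

\begin{proof}
Let $Y$ be at the corner of $I$ on $[t_1,t_2]$. Along a subsequence, the empirical measures of the chains on this interval converge to an invariant measure $\mu$ on $\Sigma_I$, and
\[
\int g\,d\mu=-\frac{Y(t_2)-Y(t_1)}{t_2-t_1}.
\]
We find a weak$^*$ compact set $\mathcal M$ of invariant probability measures, depending only on $T$ and $I$, which contains $\mu$ and whose members are carried by the open face. Recall that an invariant measure carried by the open face has $\int g_k=0$ for $k\in I$. Recall also that invariant measures on the edges are carried by the states.

Suppose that the face is not in class $27$. For each state $e$ choose a neighborhood $V$ on which some $g_k$, $k\in I$, has constant sign and is bounded away from zero. Take $V'$ from Lemma~\ref{noreturn}. Between its first and last visits to $V'$ the chain stays in $V$, so $y_k$ changes at a linear rate. Since $Y_k\equiv0$, this lasts $o(L_m)$ steps, and $\mu(V')=0$. Let $\mathcal M$ consist of the invariant measures that vanish on all these sets $V'$.

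In class $27$, let $\mathcal M$ consist of the invariant measures with $\int g_k=0$ for $k\in I$. The matrix $(c_k(q_i))_{i,k\in I}$ is nonsingular because $\sigma\ne1$. Hence these measures give no mass to the vertices.

By (I) and the ergodic decomposition, $\int g_l>0$ on $\mathcal M$. By compactness, $\int g_l\ge\delta>0$ there. Thus $Y_l(t_2)\le Y_l(t_1)-\delta(t_2-t_1)$, which bounds $t_2$.
\end{proof}

\begin{lemma}\label{class27}
The corner of a face in class $27$ cannot be reached from outside if $\sigma>1$, and cannot be left if $\sigma<1$.
\end{lemma}

\begin{proof}
Near the corner but not at it, the path runs cyclically through the three vertex states, by Lemma~\ref{rules}. In each turn $(Y_i)_{i\in I}$ is multiplied by $\sigma$, and during a turn its norm changes by a bounded factor. So it cannot tend to zero in forward time if $\sigma>1$, nor in backward time if $\sigma<1$.
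\end{proof}

Put $\pi(Y)=Y/|Y|$. This point moves on the boundary of a tetrahedron, a two-dimensional sphere. For an edge with $q_i\to q_j$, call the open side $\{Y_i=Y_j=0\}$ of the tetrahedron a \emph{gate}. Let $\Omega$ be the union of the gates and the four open triangles. By Lemma~\ref{rules}, within $\Omega$ a limit path is determined in both time directions by any of its points. The projections form a local flow on $\Omega$, and the gates are transversals.

\begin{lemma}\label{jordan}
Suppose that $\pi(Y)$ crosses a gate at times $t_1<t_2$ and stays in $\Omega$ in between. Then no corner is visited both before $t_1$ and after $t_2$. While $\pi(Y)$ stays in $\Omega$, its crossing points on a gate form a monotone sequence, and between two consecutive crossings of one gate no other gate is crossed twice.
\end{lemma}

\begin{proof}
This is Bendixson's argument. We may take $t_1,t_2$ to be consecutive crossings. If the two crossing points coincide, then $\pi(Y)$ runs on one closed curve in $\Omega$ for all time. Otherwise the arc of $\pi(Y)$ and the segment of the gate between the two points form a Jordan curve. A limit path can cross this curve only through the segment, and only in one direction. So the curve separates the past of $t_1$ from the future of $t_2$. This gives the first two claims. A gate that is not crossed during $[t_1,t_2]$ is connected and misses the curve, so it cannot be crossed both before and after. This gives the third.
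\end{proof}

\subsection{Classification of the recurrent circuits}

Call a link from a u-saddle to a sink a \emph{u-link}. A u-link from $v_{ij}$ in the face $\{i,j,k\}$ ends at $q_k$, $v_{ik}$ or $v_{jk}$. The only possible invader of this sink is the fourth species.

\begin{lemma}\label{list}
Suppose that a circuit has a closed path, contains a stable state and contains no unstable state. Suppose also that it uses no u-link twice, and that no vertex occurs twice between consecutive u-links. Then it is of one of the types $3$--$8$.
\end{lemma}

\begin{proof}
Every link leaving a stable state is a u-link.

Suppose first that there is no vertex. Let $l_1,l_2,\dots$ be the species missing from the successive faces. The state between two successive faces has support $N\setminus\{l_n,l_{n+1}\}$. It is the unique sink of the first face (Lemma~\ref{faces}), so $l_n$ determines $l_{n+1}$. Also $l_{n+1}\ne l_{n-1}$, because a state cannot be both a sink and a u-saddle of the same face. So the period is $3$ or $4$, giving types $3$ and $4$.

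Otherwise some u-link ends at a vertex; label it $v_{12}\to q_3$. Then the edges $13$ and $23$ carry no stable state, and species $4$ enters next. As $4$ invades $q_3$, a u-link from $v_{i4}$ in the face $\{i,3,4\}$, $i=1,2$, can only end at $v_{34}$.

\emph{Case 1: $q_3\to v_{34}$.} By symmetry, let species $1$ enter next. Then $v_{34}\to v_{14}$ or $v_{34}\to q_1$. The circuit cannot later reach $v_{24}$ by a u-link in the face $\{1,2,4\}$. Indeed, species $3$ would enter and lead to $v_{34}$, then species $1$ would enter, and a u-link would be repeated.

If $v_{34}\to v_{14}$, then $2$ enters. The vertex $q_2$ is invaded by $1$, so the next state is $v_{12}$. Then $3$ enters, and we have type $5$.

If $v_{34}\to q_1$, then $q_1\to v_{12}$. If $3$ enters next, we have type $6$. If $4$ enters, the only remaining possibility is $v_{12}\to q_4$, followed by $q_4\to v_{34}$. To avoid a repetition, $2$ must enter next. The edges $23$ and $24$ carry no stable state, so $v_{34}\to q_2$. Now species $3$ invades $v_{12}$ but neither $q_1$ nor $q_2$, contrary to \eqref{linear}.

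\emph{Case 2: $q_3\to q_4$.} There is no $v_{34}$, so the faces $\{1,3,4\}$ and $\{2,3,4\}$ contain no u-link. In particular the circuit cannot reach $v_{24}$ by a u-link in $\{1,2,4\}$. By symmetry, $q_4\to v_{14}$ or $q_4\to q_1$.

In the first case $2$ enters and $v_{14}\to v_{12}$. Then $3$ enters, and we have type $7$.

In the second case the next state is $v_{12}$, since $q_3$ may not be repeated. Species $4$ cannot enter next, because $q_4$ is invaded by $1$, there is no $v_{14}$, and $v_{24}$ is excluded. So $3$ enters, and we have type $8$.
\end{proof}

\subsection{Proof of permanence}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)}]
Suppose that for some large $m$ the following holds: every infinite $(1/m)$-orbit with $L=|y^0|\ge m$ has $|y^n|\le L/2$ for some $n\le mL$. The increments of $|y^n|$ are bounded by a constant $C<m$. Hence every such sequence enters $\{|y|<m\}$, and afterwards stays below $(m+C)(1+Cm)$. Since positive orbits converge to $\Sigma$, the map $T$ is permanent.

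If there is no such $m$, we obtain a limit path with
\begin{equation}\label{immortal}
|Y(t)|\ge\tfrac12\qquad\text{for all }t\ge0 .
\end{equation}
We show that this is impossible. By (N3) and the hypothesis, it suffices to produce a listed circuit having a closed path with $\lambda\ge1$.

\emph{Step 1: the path cannot eventually avoid the corners.} Suppose that it does. By (I) every state has an invader, so no state lasts forever. By Lemma~\ref{rules}, $\pi(Y)$ eventually stays in $\Omega$ and crosses gates at times tending to infinity. Let $z_0,z_1,\dots$ be the values of $Y$ at a gate that is crossed infinitely often.

By Lemma~\ref{jordan}, no gate is used twice between $z_n$ and $z_{n+1}$. A closed trail in the complete graph on four vertices is a cycle, so the path follows a circuit of type $1$ or $2$. The points of the gate from which a given circuit is followed are defined by linear inequalities, so they form an interval. As $\pi(z_n)$ is monotone, the circuit is eventually always the same. Then $z_{n+1}=Mz_n$ and $\pi(z_n)\to z$ with $Mz=\lambda z$. By \eqref{immortal}, $\lambda\ge1$.

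In the limit we get a solution of \eqref{closed} with $Y^0=z$, nonzero $Y^k\ge0$, and $t_k\ge0$. If $t_k=0$, then $Y^{k-1}=Y^k$ lies at a corner. There are three cases.
\begin{itemize}
\item No $Y^k$ lies at a corner. Then we have a closed path with $\lambda\ge1$.
\item Some $Y^k$ lies at a corner and some $t_k$ is positive. Extend the solution periodically, up to the factor $\lambda$. The piece between two consecutive corners that contains this $t_k$ is a bridge, contrary to (N3).
\item All $t_k$ vanish. Then the circuit is of type $1$ and $z$ is the corner of its face. If $\sigma<1$, the durations of the turns are summable. If $\sigma>1$, then $\pi(z_n)$ cannot converge to $z$, which belongs to the smaller eigenvalue of $M$. Both are contradictions.
\end{itemize}

\emph{Step 2: excursions.} By Step 1 and Lemma~\ref{rest}, the path is at a corner, and also away from the corners, at arbitrarily late times. Call a maximal interval on which it is away from the corners an \emph{excursion}. After discarding an initial interval, each corner that is visited is reached and left infinitely often. By Lemma~\ref{class27}, none of these corners belongs to a face in class $27$.

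An excursion has finitely many states. Indeed, changes of state could accumulate only at an end of the excursion, and that would require a cycle of edges in the corresponding face. Since $Y\ge0$, the first state is a sink or an s-saddle of the face being left. The last state is a source or a u-saddle of the face being reached.

We claim that \emph{an excursion that begins with a sink contains no vertex twice and ends with a u-saddle}. It has no unstable state, and a stable state can only be its last one. Its initial corner is visited again, so by Lemma~\ref{jordan} it crosses no gate twice. Suppose that a vertex $q$ occurs twice. Then $q$ is entered through two different gates, or it occurs first as the initial sink. In both cases two species fail to invade $q$, so $q$ has only one invader. Both occurrences then end at the same gate, a contradiction. Finally, if the last state were a vertex, the excursion would be a bridge. This proves the claim.

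\emph{Step 3: some late excursion begins with a sink.} It ends with a u-saddle. By Lemmas~\ref{passage} and~\ref{rest}, the path passes the corner instantly along a u-link, and the next excursion again begins with a sink. This repeats indefinitely.

A corner is a single ray. So each u-link determines the rest of the path, up to a common scaling of $Y$ and time. There are finitely many u-links, so the sequence of links is eventually periodic. A minimal period gives a circuit with a closed path, and $\lambda\ge1$ by \eqref{immortal}. By Lemma~\ref{list} the circuit is listed.

\emph{Step 4: all late excursions begin with s-saddles.} Apply Lemma~\ref{passage} to $T^{-1}$. The path has not been at a corner during its whole past. So each late excursion is immediately preceded by another one, which ends with a source.

By time reversal, the claim of Step 2 applies to these excursions. The link at the end of an excursion determines the excursion up to scaling, and hence the link at its beginning. In particular, by \eqref{immortal}, their durations are bounded below. So the late excursions form one infinite sequence of adjacent intervals.

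The links $\ell_n$ between them satisfy $\ell_n=\Phi(\ell_{n+1})$ for a map $\Phi$ on a finite set. Each $\ell_n$ lies in the image of every iterate of $\Phi$, so the sequence is periodic. By Lemma~\ref{list} for $T^{-1}$, a minimal period is a circuit of one of the types $3^*$--$8^*$. Its multiplier is at least $1$ by \eqref{immortal}.
\end{proof}

\begin{remark}
The argument applies to all $\varepsilon$-orbits. Hence permanence in (ii) survives every uniformly small perturbation of $g$ whose positive orbits eventually stay in a sufficiently small neighborhood of $\Sigma$.
\end{remark}

\subsection{Proof of impermanence}

For positive $x\in\Sigma$ put $y(x)=-\ln x$ and $L(x)=|y(x)|$.

\begin{lemma}\label{turn}
Let a circuit of one of the types $1$--$8$ have a closed path with multiplier $\lambda\ne1$. In types $1$ and $2$, assume that $\lambda$ is the larger eigenvalue of $M$. Then there are a closed ball $B$, centered at a point $y^*$ of the closed path scaled so that $|y^*|=1$, and constants $L_0,\kappa,C>0$ with the following property. If $L(x)\ge L_0$ and $y(x)/L(x)\in B$, then there is $n\le CL(x)$ such that
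\begin{itemize}
\item $y(T^nx)/L(T^nx)\in B$;
\item $L(T^jx)\ge\kappa L(x)$ for $0\le j\le n$;
\item $L(T^nx)\ge2L(x)$ if $\lambda>1$, and $L(T^nx)\le L(x)/2$ if $\lambda<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $y^*$ in the middle of one of the segments $[Y^{k-1},Y^k]$. In types $3$--$8$, use a segment whose state is stable. Fix a large number $K$ of turns, and let $B$ have a small radius $\eta$.

At each link the entering species arrives strictly before any other. By Lemmas~\ref{rules} and~\ref{passage}, every limit path starting in $B$ therefore follows the circuit for $K$ turns, within $O(\eta)$ of the closed path. (If it starts beside the segment of a stable state, it enters that state in time $O(\eta)$.)

In types $3$--$8$ it passes a corner, and from then on it is a multiple of the closed path. In types $1$ and $2$ the return map on a gate has derivative $\lambda'/\lambda\in(0,1)$ at the closed path, where $\lambda'$ is the other eigenvalue of $M$. In both cases, for $K$ large and then $\eta$ small, the limit path reaches in bounded time a point whose projection is within $\eta/2$ of $y^*$. The norm of this point is $\lambda^K(1+O(\eta))$, and on the way the norm is bounded below.

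Choose $K$ so large that $\lambda^K>4$ or $\lambda^K<1/4$. If the lemma failed for arbitrarily large $L(x)$, the corresponding orbits would give a limit path contradicting this description.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)}]
By (H1) there are positive $x\in\Sigma$ with $L(x)$ arbitrarily large and $y(x)/L(x)$ arbitrarily close to $y^*$. If the expanding circuit satisfies the hypotheses of Lemma~\ref{turn}, repeated application of the lemma gives $L(T^nx)\to\infty$.

Otherwise the circuit is of one of the types $3^*$--$8^*$, or it is of type $2$ and $\lambda$ is the smaller eigenvalue. Then Lemma~\ref{turn} applies to $T^{-1}$, with multiplier $1/\lambda<1$. Take points $x_m$ as above with $L(x_m)\to\infty$. Apply the lemma repeatedly until a point $z_m$ with $L(z_m)<L_0$ is reached.

Read forward, the $T$-orbit of $z_m$ passes through points $z_m=w_0,w_1,\dots,w_{k_m}=x_m$ with $L(w_1)\geq L_0$ and
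\[
2L(w_k)\le L(w_{k+1})\le L(w_k)/\kappa .
\]
The passage from $w_k$ to $w_{k+1}$ takes at most $CL(w_{k+1})$ steps, and during it $L\ge\kappa L(w_{k+1})$. So for each $k$ there is $n_k$, independent of $m$, such that $L(T^nz_m)\ge\kappa2^kL_0$ from step $n_k$ until the orbit reaches $x_m$. That last time tends to infinity with $m$.

The points $z_m$ lie in a compact subset of the interior of $\Sigma$. Any limit point $z$ is therefore positive and satisfies $L(T^nz)\to\infty$.
\end{proof}

\section{Applications to population models}\label{appl}

\subsection{The separatrices of class 26}

Consider a three-species system \eqref{LV} in class $26$, with carrying simplex $\Lambda$. In the labeling of \cite[Table~1]{GJNY}, $q_1$ is a source, $q_2$ is a sink, $u=v_{13}$ is a u-saddle and $s=v_{23}$ is an s-saddle. There are connections $q_2\leftarrow s\to q_3\to u$. The positive equilibrium $p$ is unique and nondegenerate, with index $1$. The flow on $\Lambda$ is conjugate to a planar flow \cite{Hi,Ze}. Let $\Gamma$ be the orbit that leaves $u$ into the open face.

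\begin{lemma}\label{tri}
Exactly one of the following holds:
\begin{itemize}
\item[(Out)] $\Gamma$ converges to $q_2$;
\item[(In)] $\Gamma$ lies in the basin of an attractor contained in the open face;
\item[(Con)] $\Gamma$ converges to $s$.
\end{itemize}
The first two conditions are open, and under either of them both $u$ and $s$ are resolved. Near a parameter with {\rm(Con)}, the set where {\rm(Con)} holds is the zero set of a real analytic function. At the other nearby parameters, {\rm(Out)} or {\rm(In)} holds according as $\Gamma$, after passing close to $s$, turns toward $q_2$ or toward $q_3$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ cuts a transversal in the open face twice. The resulting Jordan curve bounds a disc that does not contain $u$. So $\Gamma$ enters this disc, the disc is a trapping region, and (In) holds. This covers the case where $\omega(\Gamma)$ contains a regular point of the open face.

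Otherwise $\omega(\Gamma)$ is $\{p\}$ or lies in $\partial\Lambda$. In the first case $p$ is not a source. So it is either a sink, or it has imaginary eigenvalues and $\Gamma$ winds around it; both give (In). In the second case $\omega(\Gamma)$ is a single state, as in Lemma~\ref{faces}, and it must be $q_2$ or $s$.

Exactly one orbit of the open face converges to $s$. Indeed, the sections $x_1=\mathrm{const}$ of the two-dimensional local stable manifold of $s$ are curves close to the direction of the positive eigenvector in the plane $x_1=0$. Hence they are ordered, and each meets the unordered set $\Lambda$ at most once. The preceding argument, in reversed time, shows that $s$ is resolved unless this orbit is $\Gamma$.

An attractor in $\Lambda$ is an attractor in $\R^3_+$, so it has a trapping neighborhood that persists under perturbation. Since $\Gamma$ depends continuously on the parameters, (Out) and (In) are open.

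Near a parameter with (Con), let $d$ be the displacement of a point of $\Gamma$ from the local stable manifold of $s$. It is analytic in the parameters, and $d=0$ implies (Con). If $d$ is small and nonzero, then $\Gamma$ leaves $s$ close to one of its two unstable branches. Along the branch to $q_2$ it enters the basin of $q_2$. Along the other it passes near $q_3$ and returns near $u$. There it cuts for a second time a fixed transversal $x_2/|x|=\delta$, so (In) holds.
\end{proof}

We next locate the connection in a singular limit. Put $w=8-2x_1-8x_2-x_3$ and consider
\begin{equation}\label{family}
\begin{aligned}
\dot x_1&=\theta x_1(x_3-2-2x_1+k_1w),& k_1&=\frac{2+2a-b}{8-2a-b},\\
\dot x_2&=Rx_2w,\\
\dot x_3&=x_3(x_3-1-3x_1+k_3w),& k_3&=\frac{1+3a-b}{8-2a-b}.
\end{aligned}
\end{equation}
Here $R>0$, and $(\theta,a,b)$ is near $(2,2,3)$, where $k_1=3$ and $k_3=4$. This is a system \eqref{LV} of class $26$ with $u=(a,0,b)$ and $s=(0,\frac78,1)$; the signs are displayed in \eqref{rates} below. On $w=0$, with $(x,y)=(x_1,x_3)$, the reduced system is
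\begin{equation}\label{reduced}
\dot x=\theta x(y-2-2x),\qquad\dot y=y(y-1-3x).
\end{equation}
For $\theta=2$ the line $y=1+x$ is the stable manifold of the saddle $(0,1)$. So for $\theta$ near $2$ this manifold is a graph $y=\varphi_\theta(x)$ over $0\le x\le3$, analytic in $(\theta,x)$.

\begin{lemma}\label{slowfast}
Take a point $(\theta,a,b)$ near $(2,2,3)$ on the surface $b=\varphi_\theta(a)$, and a sufficiently short segment through it whose ends lie on opposite sides of the surface. For all large $R$, the segment contains a parameter with {\rm(Out)} and a parameter with {\rm(In)}.
\end{lemma}

\begin{proof}
In the time $Rt$ the system is regular in $1/R$. At $1/R=0$, the strong unstable manifold of $u$ lies in the line $x_1=a$, $x_3=b$ and runs to the attracting plane $w=0$. This manifold depends continuously on the parameters. So by the Tikhonov--Fenichel theorem \cite{Fe}, as $R\to\infty$, the orbit $\Gamma$ follows on bounded time intervals the solution of \eqref{reduced} through $(a,b)$, with $w\to0$. This is valid while $2x+y<8$, and is uniform in the parameters.

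Let $Q=\{0\le x_1\le\eta_1,\ |w|\le\eta_1,\ |x_3-1|\le\eta_2\}$, with $\eta_2$ small and $\eta_1$ much smaller. For large $R$, the coordinate $x_1$ decays exponentially in $Q$. The flow enters $Q$ through $|w|=\eta_1$ and leaves transversally through the top and bottom, $x_3=1\pm\eta_2$. An orbit that stays in $Q$ converges to $s$.

If the segment is short, all the reduced solutions are inside $Q$ at a common time. Those belonging to the two ends of the segment leave through the top and the bottom, respectively. For large $R$ the same is true of $\Gamma$.

The parameters with exit through the top, and those with exit through the bottom, form disjoint nonempty open subsets of the segment. So each subset has a boundary point at which $\Gamma$ stays in $Q$, that is, (Con) holds. The top lies toward $q_3$ and the bottom toward $q_2$. The last statement of Lemma~\ref{tri} completes the proof.
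\end{proof}

\begin{corollary}\label{generic26}
The parameters with {\rm(Con)} form a closed, nowhere dense null subset of class $26$.
\end{corollary}

\begin{proof}
With the labeling fixed, class $26$ is connected. To see this, scale the variables so that $\mu_{ii}=1$. The conditions are
\begin{gather*}
\mu_{13},\mu_{31},\mu_{21}<1,\qquad \mu_{32},\mu_{23},\mu_{12}>1,\\
\mu_{21}u_1+\mu_{23}u_3<1,\qquad\mu_{12}s_2+\mu_{13}s_3>1 .
\end{gather*}
Choose $\mu_{13},\mu_{31},\mu_{32},\mu_{23},\mu_{21},\mu_{12}$ in this order. Since $u_3<1$, each ranges over a nonempty open interval depending continuously on the earlier ones. By Lemma~\ref{tri}, (Con) defines a closed analytic subset of this connected set. By Lemma~\ref{slowfast} the subset is proper.
\end{proof}

\subsection{Lotka--Volterra systems}

\begin{theorem}\label{thmLV}
Let $n=4$. There is a nonzero polynomial $P$ with the following property. Suppose that $P(U)\ne0$ and that no face of class $26$ has the connection {\rm(Con)}. Then \eqref{LV} is permanent if and only if
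\begin{itemize}
\item[(a)] for every boundary equilibrium $e$ there is $i$ with $(Ue)_i<1$, and
\item[(b)] no listed circuit is expanding.
\end{itemize}
If {\rm(a)} or {\rm(b)} fails, some positive orbit converges to the boundary. The hypotheses hold on an open dense set of parameters $(r,U)$ of full measure. The rates $r_i$ enter the criterion only through the links in faces of class $26$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{main} to the time-one map, for which $c_i(e)=r_i(1-(Ue)_i)$. The factors $r_i$ can be removed from \eqref{closed} by rescaling the $Y_i$. Together with the proof of Lemma~\ref{faces}, this gives the last statement. Condition (N2) follows from Lemmas~\ref{faces} and~\ref{tri}.

We require the principal minors of $U$ to be nonzero, and also the invasion rates of all absent species at the boundary equilibria. These are rational functions of $U$ that do not vanish at the identity matrix.

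The conditions in (N3) on multipliers and eigenvalues also follow from the nonvanishing of rational functions, and we check that these are not identically zero. At the identity matrix all the ratios $h_{jk}$ in Table~\ref{tab} equal $-1$. There $\sigma=-1$, and the matrix $M$ of type $2$ has eigenvalues $e^{\pm2\pi\mathrm i/3}$. The formulas for $\lambda$ in types $3,5,6,7,8$ give $-1,0,0,-1,-1$. In type $4$, changing the entry $\mu_{32}$ of the identity matrix to $\varepsilon$ gives $\lambda=1/(1-\varepsilon)$.

For bridges, note that the twelve numbers $1-\mu_{ji}/\mu_{ii}$, which are the rescaled rates at the vertices, vary independently. In a bridge, the direction of $Y^{m-1}$ is a rational function of the rates at the first $m-1$ vertices. The simultaneous arrival then fixes the ratio of two rates at the last vertex, which is distinct from the others. So bridges also occur only on a proper algebraic subset. Let $P$ vanish on all these exceptional sets. The genericity statement now follows from Corollary~\ref{generic26}.

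Let $\mu$ be an ergodic measure on the boundary, with set of species $I$. Let $\bar x$ be its mean, averaged along the flow over one unit of time. Then $\int g_i\,d\mu=r_i(1-(U\bar x)_i)$ for all $i$, and this vanishes for $i\in I$. So $\bar x$ is a boundary equilibrium, and (a) implies (I). Theorem~\ref{main} settles all cases in which (a) holds.

If (a) fails at $e$, all absent species have negative rates. The Jacobian at $e$ is block triangular, so its stable subspace projects onto the absent coordinates. Hence the stable manifold of $e$ contains positive points.
\end{proof}

\subsection{Discrete-time models}

\begin{corollary}\label{discrete}
Let $T$ be a four-species map \eqref{maps} with a carrying simplex. Assume {\rm(N1)} and {\rm(N3)}, and that the saddles of any face in class $26$ are resolved.
\begin{itemize}
\item[(i)] If {\rm(I)} holds, then $T$ is permanent if and only if no listed circuit is expanding.
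\item[(ii)] Suppose that $T$ is a Ricker map, or that $\partial_z(zf_i)>0$ and all faces are in classes $1$--$25$. Suppose also that no absent species has zero rate at a boundary fixed point. Then $T$ is permanent if and only if conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{thmLV} hold.
\end{itemize}
For Ricker maps, all the assumptions on the rates hold when $P(U)\ne0$.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{main} and Lemma~\ref{faces}. For Ricker maps $g_i(x)=r_i(1-(Ux)_i)$, so the rates and the averaging argument are those of Theorem~\ref{thmLV}. In classes $1$--$25$ every orbit converges to a fixed point \cite[Section 4.2]{GJNY}, so ergodic measures on the boundary are point masses. In both cases (a) implies (I). If (a) fails, the stable manifold argument applies again.
\end{proof}

\subsection{Permanence is not an algebraic condition}

Consider the system $\dot x_i=\rho_ix_iG_i(x)$, $\rho_i>0$, where
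\begin{equation}\label{example}
\begin{aligned}
G_1&=22-8x_1-24x_2-2x_3-21x_4,\\
G_2&=8-2x_1-8x_2-x_3-22x_4,\\
G_3&=31-11x_1-32x_2-3x_3-30x_4,\\
G_4&=10-4x_1-2x_2-x_3-10x_4 .
\end{aligned}
\end{equation}
It is of the form \eqref{LV}, with a matrix $U$ that does not depend on $\rho$.

\begin{theorem}\label{transc}
\begin{itemize}
\item[(i)] System \eqref{example} is permanent for a nonempty open set of $\rho$, and impermanent for another nonempty open set of $\rho$.
\item[(ii)] The set of $(r,U)$ for which the four-species system \eqref{LV} is permanent does not agree with any semialgebraic set, even up to a set of measure zero.
\end{itemize}
\end{theorem}

\begin{proof}
The nonzero boundary equilibria of \eqref{example}, and the values of $G$ there, are
\begin{equation}\label{rates}
\begin{array}{lll}
q_1=(\frac{11}4,0,0,0)&\quad&(0,\frac52,\frac34,-1)\\[2pt]
q_2=(0,1,0,0)&&(-2,0,-1,8)\\[2pt]
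q_3=(0,0,\frac{31}3,0)&&(\frac43,-\frac73,0,-\frac13)\\[2pt]
q_4=(0,0,0,1)&&(1,-14,1,0)\\[2pt]
u=(2,0,3,0)&&(0,1,0,-1)\\[2pt]
s=(0,\frac78,1,0)&&(-1,0,0,\frac{29}4)\\[2pt]
(1,\frac14,4,0)&&(0,0,0,\frac32)\\[2pt]
\frac1{333}(702,31,0,46)&&(0,0,\frac{229}{333},0).
\end{array}
\end{equation}
Each of them is invaded, so (I) holds. The faces $\{1,2,3\}$, $\{1,2,4\}$, $\{1,3,4\}$, $\{2,3,4\}$ are in classes $26$, $27$, $6$, $2$. The links between vertices are $q_1\to q_2\to q_4\to q_1$ and $q_4\to q_3$. The only two-species states are $u$, which is stable, and $s$, which is unstable. So there are four candidates for a listed circuit. We remove the factors $\rho_i$ by rescaling $Y$.

\begin{itemize}
\item $(q_1,q_2,q_4)$ has $\sigma=7/5$. The times spent at $q_2,q_4,q_1$ are proportional to $1,2,56/5$. In one turn $Y_3$ changes by a positive multiple of $1-2-\frac34\cdot\frac{56}5<0$, so there is no closed path.
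\item $(u,q_2,q_4,q_1)$ and $(s,q_2,q_4,q_1)$ have no closed path. In both, $Y_1\ge2Y_3$ on entering $q_4$, so species $3$ arrives before species $1$.
\item $(u,q_2,q_4,q_3)$ is a circuit exactly when (Out) holds. It is of type $8$ and has the closed path
\[
(0,0,0,8)\to(2,0,1,0)\to(1,14,0,0)\to(0,\tfrac{63}4,0,\tfrac14)\to(0,0,0,16),
\]
with multiplier $2$.
\end{itemize}
A bridge must start at a vertex that is a sink of a face, so at $q_2$ or $q_3$. From either one the path reaches $u$ without a simultaneous arrival. Hence (N3) holds. All these conclusions rest on strict inequalities. By Theorem~\ref{main}, for every $U$ near that of \eqref{example} and every $r$,
\begin{equation}\label{dichotomy}
\text{(In) implies permanence, and (Out) implies impermanence.}
\end{equation}

For $\rho=(\theta,R,1,1)$ the face $\{1,2,3\}$ is the system \eqref{family} with $(a,b)=(2,3)$. We let $(a,b)$ vary as in \eqref{family}, keeping $G_4$ and the coefficients of $x_4$ fixed. This gives a family of four-species systems that depends rationally on $(\theta,a,b,R)$.

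The function $\varphi=\varphi_\theta$ satisfies $\theta x(\varphi-2-2x)\varphi'=\varphi(\varphi-1-3x)$. Differentiate with respect to $\theta$ at $\theta=2$, where $\varphi=1+x$. For $\psi=\partial_\theta\varphi_\theta|_{\theta=2}$ we obtain
\[
2x(1+x)\psi'+(1-3x)\psi=-x(1+x).
\]
The solution that is bounded at $0$ is
\begin{equation}\label{psi}
\psi(x)=-\frac{(1+x)^2}{2\sqrt x}\int_0^x\frac{\sqrt t\,dt}{(1+t)^2}
=\frac{1+x}2-\frac{(1+x)^2}{2\sqrt x}\arctan\sqrt x .
\end{equation}
In particular $\psi(2)<0$. So the segment $(a,b)=(2,3)$, $|\theta-2|\le\delta$, crosses the surface $b=\varphi_\theta(a)$. Lemma~\ref{slowfast}, \eqref{dichotomy} and the openness of (In) and (Out) give (i).

For (ii) we use standard properties of semialgebraic sets \cite{BCR}. Suppose that a semialgebraic set $S$ agrees almost everywhere with the permanent set. Replace $S$ by the closure of its interior. By \eqref{dichotomy} and openness, $S$ now contains every member of our family with (In) and no member with (Out).

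The preimage of $S$ in the variables $(\theta,a,b,R)$ is semialgebraic. So its boundary lies in the zero set of a nonzero polynomial
\[
\sum_{j=0}^dQ_j(\theta,a,b)R^j,\qquad Q_d\neq0 .
\]
Fix $(\theta,a)$ near $(2,2)$, and apply Lemma~\ref{slowfast} to shorter and shorter segments in the direction $b$. We obtain boundary points $(\theta,a,b_m,R_m)$ with $R_m\to\infty$ and $b_m\to\varphi_\theta(a)$. Dividing by $R_m^d$ gives $Q_d(\theta,a,\varphi_\theta(a))=0$.

Thus $\varphi_\theta(a)$ is analytic and algebraic in $(\theta,a)$. Its partial derivatives and their restrictions to $\theta=2$ are then algebraic as well. This contradicts \eqref{psi}.
\end{proof}

\section{Discussion}\label{disc}

For a nondegenerate community of four competitors, permanence is decided in three steps.
\begin{itemize}
\item Check that each boundary community can be invaded.
\item Find the links. They are given by the signs of the invasion rates, except in faces of class $26$, where the separatrices must be followed.
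\item Evaluate the inequalities of Table~\ref{tab} for the listed circuits that are present.
\end{itemize}
The boundary network may contain cycles of any length, but only those with three or four fixed points need to be tested.

In biological terms, an expanding circuit is a repeated sequence of invasions in which the excluded species are rarer after each round. In types $3^*$--$8^*$ the sequence passes through the unstable equilibrium of a bistable pair. Such circuits would be missed by a test that only follows invasions of stable communities. Theorem~\ref{transc} shows that changing the speeds of the species can decide permanence, although it changes no equilibrium and no sign of an invasion rate.

With equal $r_i$, radial projection turns \eqref{LV} into the replicator equation with payoff matrix $-U$, up to a change of time. Adding a constant to all payoffs has no effect. So Theorem~\ref{main} also characterizes permanence for all nondegenerate four-strategy games.

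The following questions are not answered here.
\begin{itemize}
\item For maps, the separatrices in class $26$ may intersect, in which case (N2) fails. Which further circuits are then needed?
\item For Leslie--Gower and other nonlinear growth functions, (I) involves all invariant measures of the faces in classes $26$--$33$. When does it reduce to finitely many inequalities?
\item Some listed types cannot occur together with (I); in type $3^*$, for example, $q_4$ has no invader. What is the minimal list?
\item Is there a finite list for five species? The planar argument of Lemma~\ref{jordan} is no longer available there.
\end{itemize}

\appendix
\section{The listed circuits}

Put $h_{jk}(e)=-c_j(e)/c_k(e)$. If the path stays in the state $e$ until species $k$ arrives, then each $Y_j$ is replaced by $Y_j+h_{jk}(e)Y_k$. Table~\ref{tab} follows by applying this rule once around each circuit, starting at a corner in types $3$--$8$. We abbreviate
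\begin{gather*}
\alpha=h_{24}(q_3)+h_{21}(v_{34})h_{14}(q_3),\qquad
\beta=h_{24}(q_3)+h_{21}(q_4)h_{14}(q_3),\\
\gamma=h_{31}(q_4)h_{14}(q_3),\qquad
\zeta=\gamma+h_{32}(q_1)\beta .
\end{gather*}
For type $1$, let
\[
d_1=h_{42}(q_1),\qquad d_2=h_{43}(q_2)h_{32}(q_1),\qquad d_3=h_{41}(q_3)h_{13}(q_2)h_{32}(q_1),
\]
and $\tau=(d_1+d_2+d_3)/(\sigma-1)$. For type $2$, with indices modulo $4$, let
\[
M_i=\begin{pmatrix}h_{i+2,i+1}(q_i)&1\\ h_{i-1,i+1}(q_i)&0\end{pmatrix},\qquad M=M_4M_3M_2M_1 .
\]

\begin{table}[ht]
\caption{A circuit of one of the types $1$--$8$ is expanding if and only if the side conditions hold and $\lambda>1$. The ratios $h_{jk}$ are unchanged by time reversal. Hence a circuit of one of the types $3^*$--$8^*$ is expanding if and only if the same side conditions hold and the same formula gives $0<\lambda<1$.}\label{tab}
\small
\begin{tabular}{clll}
\toprule
Type&Circuit&$\lambda$&Side conditions\\
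\midrule
1&$q_1,q_2,q_3$&$\sigma$&$\tau,\ \tau+d_1,\ \tau+d_1+d_2>0$\\[3pt]
2&$q_1,q_2,q_3,q_4$&eigenvalue, $Mz=\lambda z$&$z,\ M_1z,\ M_2M_1z,\ M_3M_2M_1z$\\
&&&have positive entries\\[3pt]
3&$v_{14},v_{24},v_{34}$&$h_{32}(v_{14})h_{13}(v_{24})h_{21}(v_{34})$&none\\[3pt]
4&$v_{12},v_{23},v_{34},v_{14}$&$h_{43}(v_{12})h_{14}(v_{23})h_{21}(v_{34})h_{32}(v_{14})$&none\\[3pt]
5&$v_{12},q_3,v_{34},v_{14}$&$\alpha\,h_{32}(v_{14})h_{43}(v_{12})$&$\alpha>0$\\[3pt]
6&$v_{12},q_3,v_{34},q_1$&$\alpha\,\bigl(h_{42}(q_1)+h_{43}(v_{12})h_{32}(q_1)\bigr)$&$\alpha>0$\\[3pt]
7&$v_{12},q_3,q_4,v_{14}$&$h_{43}(v_{12})\bigl(\gamma+h_{32}(v_{14})\beta\bigr)$&$\beta>0$\\[3pt]
8&$v_{12},q_3,q_4,q_1$&$h_{42}(q_1)\beta+h_{43}(v_{12})\zeta$&$\beta>0,\ \zeta>0$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
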